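# Exact size exponent and aftershock cascades in ultra-slow domain wall creep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Far below its depinning threshold, a domain wall advances by activated events. Simulations find that their areas follow a power law with exponent $\tau\simeq1.17$, whereas equilibrium scaling predicts $4/5$. We derive the value $\tau=6/5$. The narrowest favorable rearrangement releases only a microscopic energy, however large it is, so the work of the force $f$ must be released through a cascade of aftershocks. For a harmonic chain whose bond energies are those of the random-bond fixed point, we prove that events wider than $\ell$ occur at a rate $f\ell^{-1/3}$ per unit swept area, up to logarithmic factors. This holds at all scales below the cutoff $f^{-3/4}$. We also prove that the mean event area scales as $1/f$, and that aftershocks grow from the two ends of their main shock.

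---

An elastic line in a random potential is the standard description of a domain wall in a thin magnetic film [1]. Under a force $f$ far below the depinning threshold, it advances by thermal activation. Scaling arguments [2] and the functional renormalization group [3] tie its mean velocity to rearrangements of one characteristic width, $L_{\rm opt}\sim f^{-3/4}$.

At vanishing temperature the motion reduces to irreversible jumps between metastable states [4]. Ferrero, Foini, Giamarchi, Kolton and Rosso [5] reached small forces by always performing the narrowest rearrangement that lowers the energy. Their simulations showed that $L_{\rm opt}$ is only an upper cutoff. Below it, event areas follow a power law with exponent $\tau=1.17\pm0.01$, and events are grouped like aftershocks. Later work found related correlations near depinning [6] and in magnetic films [7], and studied how temperature limits the large clusters of events [8].

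To our knowledge, two questions about the events themselves remain open (see the review [9]). The first is the value of $\tau$, which has been fitted but not derived. The second is the quantitative link between the excess of small events and the aftershocks.

In this paper we answer both, for the rule of Ref. [5] applied to a line whose static exponents are known rigorously. Complete proofs are given in the Supporting Information (SI).

***Phenomenology.*** We consider a line with short-range elasticity in random-bond disorder.

*Equilibrium scaling.* A segment of length $\ell$ wanders by $\ell^{\zeta}$ and its energy fluctuates by $\ell^{\theta}$, with $\zeta=2/3$ and $\theta=1/3$. The force becomes relevant at $L_{\rm opt}$, which corresponds to an area $S_c\sim f^{-\alpha}$ with $\alpha=5/4$. The data of Ref. [5] follow

$$P(S)\sim S^{-\tau}G(S/S_c).\tag{1}$$

For equilibrium avalanches one would have $\tau=2-2/(1+\zeta)=4/5$ [10].

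*Energy balance.* The following argument is heuristic and serves as a guide to the theorem. In the steady state, the mean energy released per event is $f\langle S\rangle$. The narrowest favorable rearrangement is marginal, because it stops being favorable when shortened by one monomer. It therefore releases an energy of order one, and $\langle S\rangle\sim1/f$. Since Eq. (1) gives $\langle S\rangle\sim S_c^{2-\tau}$, we obtain

$$\tau=2-\frac1\alpha=\frac65 .\tag{2}$$

This argument assumes the form (1). It also assumes that events of nearly zero energy do not dominate the count. The proof needs neither assumption.

***Modeling.*** We take a ring of $L$ monomers with real heights $h_i$ and energy

$$E(h)=\sum_{i=0}^{L-1}\Big[(h_{i+1}-h_i)^2+V_i(h_i,h_{i+1})-fh_i\Big].\tag{3}$$

The $V_i$ are independent stationary random functions. We choose them so that $(y'-y)^2+V_i(y,y')$ is the optimal energy across a unit slab of the *directed landscape* [11]; equivalently, $-V_i$ is a stationary Airy sheet. The directed landscape is the proven scaling limit of several solvable random-bond lines [11,12], and is expected to be the limit of all of them. Equation (3) is thus a random-bond line coarse-grained to its fixed point.

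A *window* $[a,b]$ is an arc of integer width $w=b-a$, with $2\le w\le L/3$. Its *gain* $g$ is the largest energy decrease obtainable by moving its interior monomers. It is *unstable* if $g>0$. The line is *$\ell$-stable* if no window of width at most $\ell$ is unstable.

A *move* selects the narrowest unstable window and replaces the line there by the lowest optimal path. Among equally narrow windows, it takes one of largest gain. Moves with $w=2$ are *relaxation steps*, and moves with $w\ge3$ are *activated*. As in Ref. [5], an *event* is an activated move together with the relaxation that follows it. Its area $S_{\rm eve}$ is the total displacement of all monomers.

The run starts from the lowest minimizer of $E$ among lines with $h\le0$. We record it once every monomer has moved, and stop before any height exceeds $L^4$. Let $A$ be the area swept during the recording. Let $N(\ell)$ be the number of recorded moves wider than $\ell$, so that $N(2)$ is the number of events.

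***Results analysis.*** Fix $\kappa>1$, assume $f^{-1}\le L\le f^{-\kappa}$, and put $\lambda=\log(1/f)$. The system is then much longer than $L_{\rm opt}$. We write $u\lesssim v$ if $u\le\lambda^Cv$ for a constant $C=C(\kappa)$, and $u\approx v$ if also $v\lesssim u$.

**Theorem.** *There is a constant $C$ such that, for small $f$, the following hold with probability at least $1-f$ over the disorder.*

*(i) Every activated move has gain $g\lesssim1$, width $w\lesssim f^{-3/4}$, and area $\lesssim w^{5/3}$.*

*(ii) For all $2\le\ell\le\lambda^{-C}f^{-3/4}$,*

$$N(\ell)\approx fA\,\ell^{-1/3}.\tag{4}$$

*(iii) The mean event area is $\approx1/f$. For all $1\le s\le\lambda^{-C}f^{-5/4}$,*

$$\frac{\#\{\text{events with }S_{\rm eve}>s\}}{\#\{\text{events}\}}\approx s^{-1/5}.\tag{5}$$

*(iv) Fix $8\le\ell\le\lambda^{-C}f^{-3/4}$ and call a move wider than $\ell$ a main shock. From one main shock to the next there are on average $\approx\ell^{1/3}$ events. The monomers displaced in between form at most two arcs, each containing an end of the earlier main shock. The mean total length of these arcs is $\lesssim\ell$.*

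Equation (5) is the cumulative form of $\tau=6/5$.

Equation (4) expresses a constant flux of energy through scales, as in Kolmogorov's picture of turbulence. A move of width $\ell$ releases almost nothing, but it leaves a kink at each end. The kinks store an energy of order $\ell^{1/3}$, which narrower moves then release. The product $N(\ell)\ell^{1/3}$ therefore equals the work $fA$ at every scale, up to logarithms. In particular, each event near the cutoff is accompanied on average by $\approx f^{-1/4}$ smaller ones. These aftershocks are the excess of small events seen in Ref. [5].

The difficult half of (4) is the upper bound, because some moves store very little energy in their kinks. We show that such a move requires a rare near-degeneracy of the disorder. The dynamics might still visit these rare places preferentially. We exclude this by showing that it must perform many other moves to reach them.

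Several ingredients come from earlier work. Dividing extremal dynamics into nested avalanches follows Ref. [13], and the ordering of configurations is a form of the no-passing rule [4,14]. Near-degeneracies are estimated by combining the tilt symmetry, used for this purpose in Ref. [15], with Wegner's averaging argument [16]. The reduction of optimal paths to a few common routes is familiar from Refs. [17,18].

***Discussion.*** The value $6/5$ lies $0.03$ above the fit of Ref. [5], outside its quoted error. That fit covers a finite range of scales, and our bounds allow logarithmic corrections, so they do not determine the effective exponent in that range. The simulated model also has integer heights and a hard slope constraint. Extending the theorem to it relies on universality, which we do not prove. We take the narrowest-move rule as given, and we do not derive the cluster exponents of Ref. [5].

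The heuristic argument suggests $\tau=1+\theta/(d+\zeta)$ for a $d$-dimensional interface. For a line in random-field disorder this gives $3/2$, consistent in sign with the faster decay reported in Ref. [5]. This extension is a conjecture.

Equation (4) also offers an experimental test that needs no fit of a distribution. At low temperature and fixed spatial resolution finer than $L_{\rm opt}$, the number of resolved events per unit reversed area should be proportional to the applied field.

---

# Supporting Information

**Abstract.** Section A collects the static properties of the disorder, and Section B describes single moves. Section C proves the upper bound on the number of events. Section D proves the lower bound and completes the theorem. Throughout, $f$ is sufficiently small.

## A. Model details

Write points as $p=(x,y)$, with $x$ along the line. Let $\mathcal E(p,q)$ be minus the directed landscape, with $x$ as its time variable, and let $\Delta x>0$ and $\Delta y$ be the coordinate differences. We use four known facts.

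**(F1)** [11, Secs. 10 and 13] The function $\mathcal E(p,q)$ is continuous. It equals the minimum of $\mathcal E(p,z)+\mathcal E(z,q)$ over $z$ in any intermediate column, and it is independent over disjoint $x$-intervals. Its law is invariant under $(x,y,\mathcal E)\to(kx,k^{2/3}y,k^{1/3}\mathcal E)$. The law of $\mathcal E-\Delta y^2/\Delta x$ is invariant under translations and under shears $y\to y+sx$. Any two points are joined by a lowest optimal path.

**(F2)** [11, Cor. 10.7] With $n=2+\|(p,q)\|$,

$$|\mathcal E(p,q)-\Delta y^2/\Delta x|\le K\,\Delta x^{1/3}\log^{4/3}(2n/\Delta x)\log^{2/3}n$$

for all $p,q$. The random constant $K$ satisfies $\mathbb P(K>m)\le c\,e^{-c'm^{3/2}}$.

**(F3)** [19, Thm. 1.16] Two disjoint optimal paths from $\{0\}\times[-\epsilon,\epsilon]$ to $\{1\}\times[-\epsilon,\epsilon]$ exist with probability at most $\epsilon^{3/2-o(1)}$ as $\epsilon\to0$.

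**(F4)** [18, Prop. 2.6] The energies of paths confined to open sets at positive mutual distance are independent.

*Geodesic* will always mean the lowest optimal path. By exchanging pieces of crossing paths, one sees that a piece of a geodesic is a geodesic and that geodesics are monotone in their endpoints. Likewise, two geodesics that meet twice coincide in between, and

$$E(h\wedge\tilde h)+E(h\vee\tilde h)\le E(h)+E(\tilde h).\tag{S1}$$

We regard a configuration as a continuous line by filling each bond with its geodesic.

*Removing the force.* Let a force $t$ act on a single column $m$, and use the coordinate $\hat y=y+t(x-m)_+/2$. Define a landscape $\mathcal E^t$ in these coordinates. It equals $\mathcal E$ to the left of $m$, it equals $\mathcal E+t\Delta y+t^2\Delta x/4$ to the right, and it is given by composition across $m$. By (F1), $\mathcal E^t$ has the law of $\mathcal E$. Substitution shows that the optimal energy in the presence of the force is

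$$\mathcal E^t(\hat p,\hat q)-\Psi(q)+\Psi(p),\qquad \Psi=\big[ty+t^2(x-m)/4\big]\mathbf 1_{x>m}.\tag{S2}$$

The $\Psi$ terms cancel between paths with the same endpoints.

Cut the ring open and apply this at every integer, with $t=f$. The driven line $h$ becomes an undriven line $h+\varphi$ in a landscape with the law of $\mathcal E$, where $\varphi$ interpolates $fx^2/4$ linearly between integers. Two opposite cuts give two charts, and every window lies in one of them. All local statements below use these coordinates.

*Shape of optimal paths.* By (F2), with probability at least $1-L^{-3}$,

$$|\mathcal E(p,q)-\Delta y^2/\Delta x|\lesssim(\Delta x+1/L)^{1/3}\tag{S3}$$

for heights $|y|\le L^6$. All our constructions lie in $|y|\le L^5$, and (F2) keeps their geodesics in the larger strip. We use three consequences.

First, over an interval of length $r\ge1/L$, passing at distance $d$ from the chord costs elastic energy at least $4d^2/r$. A path whose energy exceeds the optimum by $g$ therefore satisfies

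$$\text{distance from its chord}\lesssim r^{2/3}+\sqrt{rg}.\tag{S4}$$

Second, apply (S4) to nested intervals of doubling length and sum the changes of slope. A geodesic $\sigma$ with chord slope $s$ then obeys

$$|\sigma(x)-\sigma(x')-s(x-x')|\lesssim(|x-x'|+1/L)^{2/3}.\tag{S5}$$

Third, suppose that all windows of width $2k$ have gain at most $k^{1/3}$. By (S4), second differences of step $k$ are $\lesssim k^{2/3}$. On any arc of length $r\ge k$ in a chart, it follows that

$$\text{distance from a straight line}\lesssim r^2k^{-4/3}.\tag{S6}$$

**Lemma 1.** *With probability at least $1-L^{-2}$, (S3) holds together with the following. Any two geodesics that are disjoint over an interval of length $r\ge1/100$ are $\gtrsim r^{2/3}$ apart on a subinterval of length $\gtrsim r$. In particular, they enclose an area $\gtrsim r^{5/3}$.*

*Proof.* Let $n=\lceil\lambda\rceil$, and let $\rho$ be the power of two in $(r/12n,r/6n]$. The middle third of the interval contains $n+1$ consecutive multiples of $\rho$. Suppose the geodesics are within $\epsilon\rho^{2/3}$ of each other at all these columns.

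By (S4), they then pass within $\lesssim\rho^{2/3}$ of one of $L^{O(1)}$ fixed straight lines. At each column, both lie in one of at most $\lambda^C/\epsilon$ intervals of half-width $\epsilon\rho^{2/3}$. For each choice of intervals, (F1) and (F3) bound the probability by $\epsilon^{7n/5}$. The union over all choices, scales and positions has probability at most

$$L^{O(1)}(\lambda^C/\epsilon)^{n+1}\epsilon^{7n/5}.$$

This is below $L^{-3}$ when $1/\epsilon$ is a sufficiently large power of $\lambda$.

Outside this event, the separation is $\gtrsim r^{2/3}$ at some column of the middle third. Move from there in the direction in which the two chords do not converge. By (S5), half of the separation persists over a length $\gtrsim r$. ∎

We call the event of Lemma 1 $\mathcal G$ and work on it.

**Lemma 2.** *The geodesics over $[x-r,x+r]$, $r\ge1/100$, that lie in a parallelogram of area $\mathcal A$ cross the column $x$ at $\lesssim(1+\mathcal A/r^{5/3})^2$ distinct points.*

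*Proof.* Pick one geodesic through each point. Two of them cannot meet on both sides of $x$. Order them partially, declaring one smaller than another if it is strictly lower on the whole left half. A totally ordered family is pairwise disjoint on the left half. A family of mutually incomparable geodesics is pairwise disjoint on the right half. By Lemma 1, either family has $\lesssim1+\mathcal A/r^{5/3}$ members. By Dilworth's theorem, the total is at most the product of these two bounds. ∎

## B. Properties of single moves

Call $h$ *forward* if $E(\tilde h)>E(h)$ for every $\tilde h\le h$ other than $h$. The initial line is forward by definition.

**Lemma 3.** *Optimizing a window of a forward line moves no monomer down and gives a forward line. A forward line is the geodesic on each stable window.*

*Proof.* Let $h'$ be the optimized line. If $h'\wedge h\ne h$, then (S1) gives $E(h'\vee h)<E(h')$, which is impossible. So $h'\ge h$. On a stable window $h$ is itself optimal, and hence $h'=h$.

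For $\tilde h\le h'$, (S1) gives $E(\tilde h)\ge E(\tilde h\vee h)\ge E(h')$. The first inequality is strict unless $\tilde h\ge h$. In that case the second is strict unless $\tilde h=h'$, because $h'$ is the lowest optimum. ∎

Different moves therefore sweep disjoint regions.

*The cutoff.* If the line is $2k$-stable, then (S4) applied to $h+\varphi$ gives

$$h_{i+k}-2h_i+h_{i-k}+fk^2/2\lesssim k^{2/3}.$$

Summing around the ring gives $k\lesssim f^{-3/4}$. An unstable window thus always exists, and every move has $w\lesssim f^{-3/4}$.

*The run.* The initial line has $E\le E(0)\lesssim L$, so its heights are $\lesssim L/f$ in absolute value. A displaced monomer rises to a point of a geodesic over its two bonds. Lemma 2 allows finitely many such points, so the run reaches height $L^4$ in finitely many moves.

In a forward line, each $h_i$ is at most its optimal position given its neighbors. Its second differences are therefore at least $-\lambda^C$, and they sum to zero. Hence its slopes are $\lesssim L$, its total height range is $\lesssim L^2$, and its energy at zero force is $\lesssim L^3$ in absolute value.

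It follows that $A=(1+o(1))L^5$. Moreover, any part of the run that sweeps an area $A'$ releases a total energy $D'$ with

$$|D'-fA'|\lesssim L^3.\tag{S7}$$

For the whole recording, the released energy is $D=(1+o(1))fA\ge L^4/2$.

*Size of a move.* Assign to each move the weight

$$\xi=w^{1/3}+g.$$

By (S4), the old and new lines are within $\lesssim w^{1/3}\xi$ of their common chord. Thus

$$\text{largest displacement}\lesssim\xi^2,\qquad\text{area}\lesssim w^{4/3}\xi.\tag{S8}$$

The area bound holds both for the sum over monomers and for the area between the continuous lines.

**Lemma 4.** *Let an activated move replace $h$ by $h'$ on $[a,b]$. Then $h'>h$ on $[a+1,b-1]$, both lines obey (S5) with the slope of their common chord, and $g\lesssim1$. The area between them is $\approx w^{5/3}$. The same holds for the sum over monomers once $w$ exceeds a fixed power of $\lambda$.*

*Proof.* Since the window is the narrowest unstable one, $h$ is a geodesic on $[a,b-1]$ and on $[a+1,b]$. If $h$ met $h'$ in $[a+1,b-1]$, it would be optimal on both sides of the meeting point. The gain would then vanish.

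Apply (S5) on these two windows and compare slopes on their overlap. This gives (S5) for $h$ on all of $[a,b]$.

Write $\mathcal E(y,y')$ for the energy of the relevant bond. The window $[a+1,b]$ is stable against the path that goes from $h_{a+1}$ to $h'_{a+2}$ and then follows $h'$. Hence

$$g\le\mathcal E(h_a,h_{a+1})+\mathcal E(h_{a+1},h'_{a+2})-\mathcal E(h_a,h'_{a+1})-\mathcal E(h'_{a+1},h'_{a+2}).$$

All four height increments differ from the chord slope by $\lesssim1$, and the two pairs have equal sums. The terms involving the chord slope cancel, and (S3) gives $g\lesssim1$. The area bounds follow from (S8) and Lemma 1. ∎

This proves part (i) of the theorem.

## C. Upper bound on the number of events

**Proposition 1.** *With probability at least $1-1/L$, every consecutive part of the recording satisfies $X\lesssim D+L$. Here $X$ is the sum of the weights $\xi$ of its moves and $D$ is the energy they release.*

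The proof uses a large integer $M$, to be chosen as a power of $\lambda$, and $\eta=M^{-6}$. Until $M$ is chosen, the constants in $\lesssim$ do not depend on it.

### 1. Loud and quiet moves

Call a relaxation step at $i$ *minor* if it leaves the line unchanged at $i\pm\frac12$. Such a step requires that the line not be a geodesic on $[i-\frac12,i+\frac12]$. Every move with $i$ in its interior makes it a geodesic there. Only a non-minor move with an endpoint at $i$ can undo this. So the number of minor steps is at most $L$ plus twice the number of other moves.

A non-minor step raises the line strictly on one of the two half-bonds next to $i$, since geodesics from a common point cannot separate and then rejoin. By Lemma 1, it sweeps an area $\gtrsim1$.

Divide the non-minor moves into $\lesssim1$ classes, each with a scale $k$. The relaxation steps form one class, with $k=1$. The activated moves with $3k\le w<6k$, for $k=1,2,4,\dots$, form the others.

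A move is *quiet* if $g\le\eta k^{1/3}$ and, when it is activated, the windows $[a-k,a+k]$ and $[b-k,b+k]$ have gains at most $\eta k^{1/3}$ just after it. Otherwise it is *loud*. In each class,

$$N_{\rm loud}\le1+D/(\eta k^{1/3}).\tag{S9}$$

For relaxation steps this is immediate. For an activated move, let $h''$ be the line just before the next move of width at least $3k$. It is $2k$-stable. By monotonicity, it lies above the line obtained by optimizing either end window right after the move. Being forward, it has no greater energy than that line. At least $\eta k^{1/3}$ is therefore released from a loud move up to $h''$. These periods are disjoint within a class, and only the last can be incomplete, which proves (S9).

### 2. A quiet move requires a near-degeneracy

A *cell* of scale $k$ is a parallelogram

$$x_0\le x\le x_0+10k,\qquad|y-y_0-s(x-x_0)|\le Hk^{2/3},$$

with $x_0\in k\mathbb Z$, $y_0\in k^{2/3}\mathbb Z$ and $s\in k^{-1/3}\mathbb Z$. Here $H$ is a sufficiently large fixed power of $\lambda$. Put $\rho=k/8$ and call $\rho\mathbb Z$ the *grid*.

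A *node* is a point of the cell, in a grid column $x$, that lies on a geodesic over $[x-\rho/4,x+\rho/4]$ with endpoints in the cell. By Lemma 2, a cell has $\lesssim1$ nodes. A *chain* is a sequence of nodes with increasing $x$. Its energy is the sum of $\mathcal E$ over its links. A chain has at most 81 nodes, so there are $\lesssim1$ chains.

The cell is *bad* if it has two chains $c,c'$ with the same endpoints and the following properties.

- **(a)** Their energies differ by at most $3\eta k^{1/3}$.
- **(b)** Both have a link across the same grid interval $[x,x+\rho]$, and the link of $c'$ starts and ends weakly above that of $c$. The geodesics of these two links are at least $\delta k^{2/3}$ apart at a column $m$ in the middle half of the interval.

We take $m$ from a fixed mesh of spacing $\gtrsim k$. The mesh and $\delta\gtrsim1$ are chosen so that Lemma 1 supplies such an $m$ whenever the two geodesics are disjoint.

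*Every quiet move lies in a bad cell.* Before the move, all windows of width $2k$ have gain at most $k^{1/3}$. For an activated move they are stable. For a relaxation step, the move has the largest gain among them. By (S4) and (S6), some cell follows the old line $h$ and contains both $h$ and the new line $h'$ on $[a-k-\rho,b+k+\rho]$.

For an activated move, $h$ is a geodesic on every real interval of length $w-2\ge k$. Let $c$ consist of the points of $h$ at all grid columns in $[a-k,b+k]$. Let $c'$ consist of the points of $h'$ at those columns, omitting any at distance less than $\rho$ from $a$ or $b$. All these points are nodes.

The energy of $c$ is that of $h$. The energy of $c'$ differs from that of $h'$ only on the two links across $a$ and $b$, and by at most $\eta k^{1/3}$ on each. This gives (a). By Lemma 4, $h'>h$ on a full grid interval that is a link of both chains, which gives (b).

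For a relaxation step at $i$, use all grid columns in $[i-1,i+1]$. The chain energies differ by $g$, and the strictly raised half-bond gives (b). It remains to check that the points $(j,h_j)$ at integer columns are nodes.

When monomer $j$ last moved, it was placed on a geodesic over $[j-1,j+1]$. That geodesic lies weakly below $h$ and touches it at $j$. Both curves are straight to within $\lesssim1$. A nonnegative, nearly linear function that vanishes at the midpoint is small throughout. So this geodesic stays in the cell, and the point is a node.

### 3. Bad cells are rare

We claim that each cell is bad with probability $\lesssim\eta+L^{-2}$. There are $\lesssim1$ choices of $m$, so fix one.

Apply a force $t\in[0,k^{-1/3}]$ at column $m$. The landscape $\mathcal E^t$ of (S2) has the law of $\mathcal E$, so the probability of badness is the same for every $t$. We average over $t$ at fixed disorder.

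The intervals that define nodes do not contain $m$ in their interior, and the change of coordinates shifts heights by at most $5k^{2/3}$. Hence every node of $\mathcal E^t$ corresponds to a node of $\mathcal E$ in a slightly taller cell. On $\mathcal G$, this gives one list of $\lesssim1$ candidate pairs of chains that serves for all $t$.

For a pair with ordered links as in (b), let $\Delta(t)$ be the energy of $c$ minus that of $c'$ in the presence of the force. Only the links across $m$ depend on $t$. Their energies are concave in $t$. Almost everywhere, the derivative of each is minus the height of its geodesic at $m$.

By monotonicity of geodesics, $\Delta$ is nondecreasing. Where (b) holds, its derivative is at least $\delta k^{2/3}$. So (a) and (b) hold together only on a set of $t$ of length at most $6\eta k^{-1/3}/\delta$. This is a fraction $6\eta/\delta$ of the range of $t$. Summing over pairs and adding $\mathbb P(\mathcal G^c)$ proves the claim.

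### 4. Few quiet moves fit in a given region

Put $R=Mk$. A *frame* is a parallelogram with vertical sides, length $3R$ and height $H'M^2k^{2/3}$. Its corners are rounded to $\mathbb Z\times k^{2/3}\mathbb Z$, and $H'$ is a sufficiently large fixed power of $\lambda$. There are $L^{O(1)}$ frames. Each contains $\lesssim M^5$ cells, counting $M$ positions, $M^2$ heights and $M^2$ slopes.

Enlarge each cell by $k$ horizontally and by a power of $\lambda$ times $k^{2/3}$ vertically. By (S4), this can be done so that all geodesics between points of the cell stay inside the enlargement.

On $\mathcal G$, badness then coincides with the same event defined using only paths confined to the enlargement. These confined events have probability $\lesssim\eta+L^{-2}$. By (F4), they are independent for disjoint closed enlargements.

The probability that $\mathcal G$ holds and some frame contains $\lceil\lambda\rceil$ bad cells with disjoint enlargements is therefore at most

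$$L^{O(1)}\big(\lambda^CM^5\eta\big)^{\lambda}=L^{O(1)}(\lambda^C/M)^{\lambda}.$$

For $M\ge\lambda^{C+1}$ this is below $L^{-2}$, even after summing over scales. We discard this event.

Now suppose two quiet moves of one class have intersecting enlarged cells. Their old lines are ordered and come within $\lesssim k^{2/3}$ of each other at some column. By (S6), both are straight to within $\lesssim k^{2/3}$ for a distance $40k$ on either side. Their difference is nonnegative and nearly linear, so it is $\lesssim k^{2/3}$ throughout that range.

Consequently, all quiet moves whose enlarged cells meet that of a given move lie in a region of area $\lesssim k^{5/3}$. They sweep disjoint regions of area $\gtrsim k^{5/3}$ each, so there are $\lesssim1$ of them. Selecting disjoint enlargements greedily, we conclude:

$$\text{each frame contains the cells of }\lesssim1\text{ quiet moves of a given class.}\tag{S10}$$

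### 5. Reaching a new frame requires other moves

Cover the ring by blocks $J$ of length $R$, with overlap multiplicity at most two. Let $J^+$ be $J$ extended by $R$ on each side. A move is *located* in $J$ if its left endpoint is in $J$.

Fix $J$ and consider the moves that meet $J^+$. Such a move is *covering* if its window contains $J^+$. Otherwise it has an endpoint in $J^+$, and we give it the *activity* $\xi/R^{1/3}$. Let $T_J$ be the total activity. Then

$$\sum_JT_J\le C X/R^{1/3}.$$

Split these moves into *epochs*. An epoch ends with a covering move, or with the first move that takes its accumulated activity above one.

*Each epoch contains $\lesssim1$ quiet moves of the class located in $J$.* Just before the first such move, (S6) places the line within $\lesssim M^2k^{2/3}$ of a straight line over $J^+$. By (S8), its further rise before the last move of the epoch is

$$\lesssim\sum\xi^2\le\Big(\sum\xi\Big)^2\le R^{2/3}.$$

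The cells of all these quiet moves thus lie in one frame, and (S10) applies.

*At most $1+3T_J$ epochs contain such a move.* At most $T_J$ epochs follow one that ended through its activity. Every other epoch, except the first, follows a covering move and so starts with the line a geodesic on $J^+$.

Consider the arc around $J$ that has not changed since that covering move. Windows inside it are stable, so each move can shorten it only from an end, by at most its own width. Before a move of width less than $6k\le R/2$ can be located in $J$, the arc must shrink by at least $R/2$. The preceding moves of the epoch therefore have $\sum w\ge R/2$. Their activity is at least $(\sum w/R)^{1/3}\ge1/2$. There are at most $2T_J$ such epochs.

Summing over blocks gives, for each class,

$$k^{1/3}N_{\rm quiet}\lesssim k^{1/3}\big(L/R+X/R^{1/3}\big)\lesssim L+M^{-1/3}X.$$

Add (S9), sum over classes, and include the minor steps and the gains. The result is

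$$X\le\lambda^C\big(D/\eta+L+M^{-1/3}X\big),$$

where $C$ does not depend on $M$. Choose $M$ to be a power of $\lambda$ large enough for step 4 and such that $M^{1/3}\ge2\lambda^C$. Since $X$ is finite, the last term can be absorbed. This proves Proposition 1. ∎

From now on, $\lesssim$ may include powers of $M$. For the whole recording, $X\lesssim fA$. Therefore

$$N(\ell)\le X\ell^{-1/3}\lesssim fA\,\ell^{-1/3}.\tag{S11}$$

## D. Lower bound and aftershocks

Let $R\ge8$ be an integer. An *$R$-cascade* consists of a move wider than $R$ and all subsequent moves before the next move wider than $R$. Denote by $h^0$ the line before the first move, by $h^1$ the line after it, and by $h^2$ the line at the end. Both $h^0$ and $h^2$ are $R$-stable. Let $[a,b]$ be the first window and $\mathcal A$ the area between $h^1$ and $h^2$.

**Proposition 2.** *The cascade releases an energy $\lesssim R^{1/3}+R^{-4/3}\mathcal A$. The monomers displaced after its first move form at most two arcs, each containing $a$ or $b$. Their total length is $\lesssim R+R^{-2/3}\mathcal A$.*

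*Proof.* The first move releases $\lesssim1$, by Lemma 4.

Choose integer columns $x_j$ around the ring, including $a$ and $b$, with gaps between $R/8$ and $R/2$. Both $h^1$ and $h^2$ are geodesics on each gap. Put $u_j=h^2(x_j)-h^1(x_j)\ge0$, and let $n$ count the indices with $u_j>0$.

Suppose $u_j>0$ and $x_j\ne a,b$. Both lines are geodesics on $[x_{j-1},x_{j+1}]$ and differ at $x_j$. They are therefore disjoint on one of the two adjacent gaps. Lemma 1 gives

$$n\lesssim1+\mathcal A/R^{5/3}.\tag{S12}$$

By (S4), $h^2-h^1$ is linear to within $\lesssim R^{2/3}$ on each gap. Hence

$$R\sum_ju_j\lesssim\mathcal A+nR^{5/3}.\tag{S13}$$

By (S2) and (S3), the optimal energy of a gap equals that of the chain without disorder, up to an error $\lesssim R^{1/3}$. The errors cancel between $h^1$ and $h^2$ except on at most $2n$ gaps. Without disorder, the total energy is a convex quadratic function of the heights at the $x_j$. Its $j$-th derivative is $-2$ times the jump of chord slope of $h+\varphi$ at $x_j$.

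For $h^1$, these jumps are $\lesssim R^{-1/3}$. This follows from (S4) when $x_j\ne a,b$. At $a$ and $b$, it follows from (S4) for $h^0$, together with the slope comparison between $h^0$ and $h^1$ in Lemma 4. Convexity now gives

$$E(h^1)-E(h^2)\lesssim R^{-1/3}\sum_ju_j+nR^{1/3}\lesssim R^{1/3}+R^{-4/3}\mathcal A,$$

where the last step uses (S12) and (S13).

Finally, a window of width at most $R$ can be unstable only if it has $a$ or $b$ in its interior, or contains a monomer displaced since $h^1$. Every move displaces all its interior monomers. The displaced set therefore grows as at most two arcs, from $a$ and $b$. Every $x_j$ in these arcs has $u_j>0$, so their length is $\lesssim R(n+1)$. Apply (S12). ∎

*Proof of part (ii).* The upper bound is (S11). For the lower bound, take $R=\lceil M'\ell\rceil$, where $M'\ge8$ is a power of $\lambda$ to be chosen. The range of $\ell$ in the theorem allows us to assume that $fR^{4/3}$ is below any prescribed negative power of $\lambda$.

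The recording consists of complete $R$-cascades and at most two incomplete parts. Each incomplete part contains at most one move wider than $R$. By (S7), (S8) and Proposition 1, its area satisfies

$$A'\lesssim L^2+R^{4/3}(fA'+L^3).$$

Absorbing the term in $fA'$ gives $A'\lesssim R^{4/3}L^3$. By (S7), each incomplete part releases an energy $\lesssim L^3$.

For the complete cascades, separate the moves with $w\le\ell$ from those with $\ell<w\le R$. Then (S8) and Lemma 4 give

$$\sum\mathcal A\lesssim\ell^{4/3}X+R^{5/3}N(\ell).$$

Summing Proposition 2 over cascades, we obtain

$$D\lesssim R^{1/3}N(\ell)+(\ell/R)^{4/3}X+L^3.$$

We know that $X\lesssim D$ and $D\ge L^4/2$. For a sufficiently large power $M'$, the last two terms can be absorbed. Hence $N(\ell)\gtrsim fA\,\ell^{-1/3}$.

*Proof of part (iii).* There are $N(2)\approx fA$ events. By (S8), all relaxation steps together sweep an area $\lesssim X\lesssim fA$, a vanishing fraction of $A$. The mean event area is therefore $\approx1/f$.

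By Lemma 4, every move of width at least $\lambda^Cs^{3/5}$, for a suitable $C$, has area greater than $s$. Equation (4) gives the lower bound in (5).

Conversely, suppose $S_{\rm eve}>s$. Either the activated move has width $\gtrsim s^{3/5}$, or the relaxation sweeps more than $s/2$. By (S11), there are $\lesssim fAs^{-1/5}$ events of the first kind. There are $\lesssim fA/s$ of the second kind. This gives the upper bound in (5).

*Proof of part (iv).* We may take $\ell$ to be an integer. The mean number of events per main shock is $N(2)/N(\ell)\approx\ell^{1/3}$.

Apply Proposition 2 with $R=\ell$. By (S8), $\sum\mathcal A\lesssim\ell^{4/3}X$. The lengths of the arcs, summed over cascades, are therefore

$$\lesssim\ell N(\ell)+\ell^{2/3}X\lesssim\ell N(\ell),$$

where the last step uses (4). Dividing by $N(\ell)$ completes the proof of the theorem. ∎
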